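\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{A Short Proof of the Rate-Leakage-Coordination Region with Causal State Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Le Treust and Bloch that characterizes the rates, state leakages and empirical distributions achievable over a state-dependent channel with a causal encoder. The converse argument bounds the leakage of every code from both sides. We make the two bounds meet by revealing part of the state in an auxiliary random variable and raising the message rate, so that achievability needs no leakage analysis of its own. The code uses one race of exponential clocks per block in place of codebooks, binning and typical sequences. The proof is self-contained and covers the boundary of the region and the cardinality bounds.
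\end{abstract}

\section{Introduction}\label{sec:intro}

Shannon~\cite{Shannon} found the capacity of a channel whose random state is known causally to the encoder, and Gel'fand and Pinsker~\cite{GP} solved the non-causal case. Later works also ask what the receiver learns about the state. In \emph{state masking}~\cite{MS} it should learn as little as possible, and in \emph{state amplification}~\cite{KSC} as much as possible. In \emph{causal state communication}~\cite{CKM} it must estimate the state within a given distortion. \emph{Empirical coordination}~\cite{CPC} replaces the distortion by a target for the joint histogram of all the sequences, and was studied with causal encoders in~\cite{CS}.

Le Treust and Bloch~\cite{LB16,LB} brought these questions together. They determined which triples of a message rate, an exact leakage rate and a target distribution a causal encoder can achieve. To our knowledge, theirs is the only proof of this result. Its achievability part uses three random codebooks, three auxiliary rates, two covering steps and a packing step. It then estimates the expected leakage from above and from below, and gives further arguments for deterministic states and for the boundary of the region. Recent works on neighboring models~\cite{ZLO,LN} also rely on block-Markov codebooks and typical sequences.

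The contribution of this paper is a simpler proof of the same theorem. It rests on the following points.
\begin{itemize}
\item One pair of inequalities on the leakage (Lemma~\ref{lem:bounds}) serves both directions. It gives the converse, and it determines the leakage of our code. The code has no component devoted to leakage.
\item The code (Theorem~\ref{theo:coding}) has no auxiliary rate and a single error event per block. Before the shared randomness is fixed, the sequences that it coordinates are exactly i.i.d.
\item The same code handles the boundary of the region, deterministic states and channels of zero capacity.
\end{itemize}

The ingredients come from earlier work. Coding across blocks follows~\cite{CKM,CS,LB}. The exponential race is the finite form of the Poisson functional representation of Li and El Gamal~\cite{LE}. Lemma~\ref{lem:race} is the Poisson matching lemma of Li and Anantharam~\cite{LA}, proved here by the computation found in~\cite{AS}, see also~\cite{MJ}. Each of our races is modeled on the Gel'fand--Pinsker and source--channel schemes of~\cite{LA}. In the converse, the first auxiliary variable is that of~\cite{CKM,LB}. The second consists of all outputs but one, a device used in~\cite{ZLO} and, for another theorem, in~\cite{LB}. Interpolation by erasures is familiar from coding under logarithmic loss~\cite{CW}, whose link with state amplification is noted in~\cite[Remark~1]{CKM}. Limiting leakage by filling a channel with messages goes back to Wyner~\cite{Wyner}. What we add is the reduction that reads the exact leakage off the converse, and its combination with a chain of races.

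Section~\ref{sec:model} presents the model and the theorem. Section~\ref{sec:leakage} states the leakage bounds and the coding result. Achievability, the converse and the cardinality bound are proved in Appendices~\ref{app:ach}, \ref{app:conv} and~\ref{app:card}.

\section{Problem formulation and main result}\label{sec:model}

\subsection{Notation}

Alphabets are finite and logarithms are in base two. The set of distributions on $\mc{X}$ is $\Delta(\mc{X})$, and conditional distributions given null events are chosen arbitrarily. We write $S^i=(S_1,\ldots,S_i)$. Bold letters are blocks of $n$ symbols, on which distributions act as products, e.g., $\QQ(\bw|\bs,\bu)=\prod_{j=1}^n\QQ(w_j|s_j,u_j)$. The empirical distribution of $(S_i,X_i,Y_i,V_i)_{i\le N}$ is $\pi^N_{SXYV}$. The index $T$ is uniform on $\{1,\ldots,N\}$ and independent of everything else, so that $(S_T,X_T,Y_T,V_T)$ has distribution $\E[\pi^N_{SXYV}]$.

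\subsection{System model}

The states are i.i.d. with distribution $\PP_S$, and the channel $\mc{T}_{Y|XS}$ is memoryless. The message $M$ is uniform on $\mc{M}$ and independent of the states. The next two definitions are those of~\cite{LB}.

\begin{definition}\label{def:code}
A code $c$ of length $N$ is given by encoders $f_i:\mc{M}\times\mc{S}^i\to\Delta(\mc{X})$ for $1\le i\le N$, a decoder $g:\mc{Y}^N\to\mc{M}$, and an action rule $h:\mc{Y}^N\to\Delta(\mc{V}^N)$. It induces the distribution
\begin{align}
\PP_M\prod_{i=1}^N\Big[\PP_{S_i}\,f_{X_i|MS^i}\,\mc{T}_{Y_i|X_iS_i}\Big]\,h_{V^N|Y^N} \label{eq:law}
\end{align}
and the estimate $\hat M=g(Y^N)$. Its rate is $\rho(c)=\frac1N\log|\mc{M}|$ and its leakage is $\mc{L}(c)=\frac1N I(S^N;Y^N)$.
\end{definition}

\begin{definition}\label{def:ach}
Let $\sR,\sE\ge0$. The triple $(\sR,\sE,\QQ_{SXYV})$ is achievable if, for every $\varepsilon>0$ and all sufficiently large $N$, some code $c$ of length $N$ has $\rho(c)\ge\sR-\varepsilon$, $|\mc{L}(c)-\sE|\le\varepsilon$ and
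\begin{align*}
\prob(\hat M\ne M)+\prob\big(\|\pi^N_{SXYV}-\QQ_{SXYV}\|_1>\varepsilon\big)\le\varepsilon .
\end{align*}
\end{definition}

\subsection{Main result}

We write $(U,W)$ for the auxiliary variables $(W_1,W_2)$ of~\cite{LB}. A distribution of $(S,U,W,X,Y,V)$ is \emph{admissible} if it factors as
\begin{align}
\PP_S\,\QQ_U\,\QQ_{W|SU}\,\QQ_{X|SU}\,\mc{T}_{Y|XS}\,\QQ_{V|YUW}. \label{eq:adm}
\end{align}
Let $d=|\mc{S}\times\mc{X}\times\mc{Y}\times\mc{V}|$.

\begin{theorem}[Le Treust and Bloch~\cite{LB}]\label{theo:main}
Let $\QQ_{SXYV}=\PP_S\QQ_{X|S}\mc{T}_{Y|XS}\QQ_{V|SXY}$. The triple $(\sR,\sE,\QQ_{SXYV})$ is achievable if and only if $\QQ_{SXYV}$ is the marginal of an admissible distribution with $\max(|\mc{U}|,|\mc{W}|)\le d+1$ for which
\begin{align}
I(S;U,W,Y)\le\sE&\le H(S), \label{eq:c1}\\
\sR+\sE&\le I(U,S;Y). \label{eq:c2}
\end{align}
\end{theorem}

Achievability is proved in Appendix~\ref{app:ach} and the converse in Appendix~\ref{app:conv}. The idea is that it suffices to treat the case of equality in the first inequality of~\eqref{eq:c1} and in~\eqref{eq:c2}. We obtain the first equality by letting $W$ reveal $S$ with a suitable probability. We obtain the second by raising the rate, which Definition~\ref{def:ach} bounds only from below. The converse bounds then leave a single possible value for the leakage.

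\begin{remark}\label{rem:identities}
Under~\eqref{eq:adm}, $U$ is independent of $S$, and $W$ is independent of $(X,Y)$ given $(S,U)$. The first property and the chain rule give
\begin{align}
I(U,S;Y)&=I(U;Y)+I(S;U,Y), \label{eq:id1}\\
I(S;U,W,Y)&=I(S;W|U,Y)+I(S;U,Y). \label{eq:id2}
\end{align}
\end{remark}

\section{State leakage via single-letter bounds}\label{sec:leakage}

\begin{lemma}[Leakage of an arbitrary code]\label{lem:bounds}
For a code $c$ of length $N$, let
\begin{align*}
U^\star=(T,M,S^{T-1}),\qquad W^\star=(Y_j)_{j\ne T},\qquad \phi(c)=\tfrac1N H(M|Y^N).
\end{align*}
Then the distribution of $(S_T,U^\star,W^\star,X_T,Y_T,V_T)$ is admissible, and
\begin{align}
I(S_T;U^\star,W^\star,Y_T)-\phi(c)\;\le\;\mc{L}(c)\;\le\; I(U^\star,S_T;Y_T)-\rho(c)+\phi(c). \label{eq:bounds}
\end{align}
Moreover, $\phi(c)\to0$ along any sequence of codes with $N\to\infty$ and $\prob(\hat M\ne M)\to0$.
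\end{lemma}

The proof, in Appendix~\ref{app:bounds}, uses only the chain rule and Fano's inequality. If a code conveys $U$ and $W$ to the receiver, then~\eqref{eq:bounds} yields bounds in terms of these two variables, as follows.

\begin{theorem}[Coding]\label{theo:coding}
Let $\QQ$ be admissible and let $r\ge0$. Assume that
\begin{align}
r+I(S;W|U,Y)<I(U;Y), \label{eq:rate}
\end{align}
or that both sides of~\eqref{eq:rate} are zero. Then there are codes $c_N$, one for each length $N\ge4$, such that $\rho(c_N)\to r$, $\prob(\hat M\ne M)\to0$, $\E\|\pi^N_{SXYV}-\QQ_{SXYV}\|_1\to0$, and
\begin{align}
I(S;U,W,Y)-o(1)\;\le\;\mc{L}(c_N)\;\le\; I(U,S;Y)-r+o(1). \label{eq:squeeze}
\end{align}
\end{theorem}

The proof is in Appendices~\ref{app:race}--\ref{app:leak}. By~\eqref{eq:id1} and~\eqref{eq:id2}, the gap between the two bounds in~\eqref{eq:squeeze} equals the slack in~\eqref{eq:rate}, up to $o(1)$. It can therefore be made as small as we wish.

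\appendices

\section{Achievability proof of Theorem~\ref{theo:main}}\label{app:ach}

We first deduce achievability from Theorem~\ref{theo:coding}, and then prove that theorem.

\subsection{Choice of the parameters}\label{app:param}

Take an admissible distribution that satisfies~\eqref{eq:c1} and~\eqref{eq:c2}. Put $C=I(U;Y)$ and $D=\sE-I(S;U,Y)$. By~\eqref{eq:id1} and~\eqref{eq:id2}, the constraints read
\begin{align*}
I(S;W|U,Y)\le D\le H(S|U,Y),\qquad \sR\le C-D .
\end{align*}
Hence $0\le D\le C$, and $D=(1-\lambda)I(S;W|U,Y)+\lambda H(S|U,Y)$ for some $\lambda\in[0,1]$. Given $\varepsilon>0$, fix $\theta\in(0,1)$ with $\theta\max(C,2)<\varepsilon$. Using an independent three-sided coin, let
\begin{align*}
\tilde W=\begin{cases}
0&\text{with probability }\theta,\\
(1,W)&\text{with probability }(1-\theta)(1-\lambda),\\
(2,W,S)&\text{with probability }(1-\theta)\lambda .
\end{cases}
\end{align*}
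Let $\tilde V=V$ if $\tilde W\ne0$, and let $\tilde V$ be a fixed symbol otherwise. Then $\tilde W$ is generated from $(S,U)$ and $\tilde V$ from $(Y,U,\tilde W)$, so the distribution of $(S,U,\tilde W,X,Y,\tilde V)$ is admissible. Its marginal on $(S,X,Y,\tilde V)$ is within $2\theta$ of $\QQ_{SXYV}$ in $\ell_1$. Conditioning on the coin gives $I(S;\tilde W|U,Y)=(1-\theta)D$.

Set $r=(1-\theta)(C-D)$. Then $r+I(S;\tilde W|U,Y)=(1-\theta)C$, which is less than $C$ unless both are zero. So Theorem~\ref{theo:coding} applies to the new distribution. Its codes have limiting rate $r\ge\sR-\theta C$, and~\eqref{eq:squeeze} becomes
\begin{align*}
\sE-\theta D-o(1)\;\le\;\mc{L}(c_N)\;\le\;\sE+\theta(C-D)+o(1).
\end{align*}
By the choice of $\theta$ and Markov's inequality, these codes satisfy Definition~\ref{def:ach} for all large $N$.

\subsection{Exponential race}\label{app:race}

Let $\mc{A}$ be a finite set, and let $Z=(Z_a)_{a\in\mc{A}}$ be independent exponential variables of mean one, called clocks. For $p\in\Delta(\mc{A})$, the winner $Z[p]$ is the element that minimizes $Z_a/p(a)$ over the support of $p$. Ties have probability zero and are broken in a fixed order.

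\begin{lemma}[\cite{LA}, see also~\cite{AS,MJ}]\label{lem:race}
The winner $Z[p]$ has distribution $p$. If $p,q\in\Delta(\mc{A})$ and $p(a),q(a)>0$, then
\begin{align*}
\prob\big(Z[q]\ne a\,\big|\,Z[p]=a\big)\le\frac{p(a)}{p(a)+q(a)}\le\min\Big\{1,\frac{p(a)}{q(a)}\Big\}.
\end{align*}
\end{lemma}

\begin{IEEEproof}
For nonnegative weights $\mu$ with $\mu(a)=1$,
\begin{align*}
\prob\big(Z_{a'}\ge\mu(a')Z_a\text{ for all }a'\big)=\E\Big[e^{-Z_a\sum_{a'\ne a}\mu(a')}\Big]=\frac{1}{\sum_{a'}\mu(a')}.
\end{align*}
The choice $\mu=p/p(a)$ gives $\prob(Z[p]=a)=p(a)$. The weights $\mu=\max\{p/p(a),\,q/q(a)\}$ sum to at most $1/p(a)+1/q(a)$, so $\prob(Z[p]=Z[q]=a)\ge p(a)q(a)/(p(a)+q(a))$. Divide by $p(a)$.
\end{IEEEproof}

\subsection{Random coding}\label{app:code}

Fix $\QQ$ and $r$ as in Theorem~\ref{theo:coding}. Let $n=\lfloor\sqrt N\rfloor$, and cut the first $n^2$ positions into $n$ blocks of length $n$. The message is $M=(M_1,\ldots,M_{n-1})\in\mc{K}^{n-1}$ with $|\mc{K}|=\lfloor2^{nr}\rfloor$, so the rate tends to $r$.

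\textbf{Shared randomness.} Both terminals know a block $\bU_1$ drawn i.i.d. from $\QQ_U$, and families of clocks $Z^{(1)},\ldots,Z^{(n-1)}$ indexed by $\mc{A}=\mc{K}\times\mc{W}^n\times\mc{U}^n$. These are independent of one another, of the message and of the states.

\textbf{Encoder.} At time $i$, it draws $X_i$ from $\QQ_{X|SU}(\cdot|S_i,U_i)$. At the end of block $b<n$, it selects a description $\bW_b$ of that block together with the next block $\bU_{b+1}$:
\begin{align*}
A_b=(M_b,\bW_b,\bU_{b+1})=Z^{(b)}[p_b],\qquad
p_b(m,\bw,\bu)=\mathbf{1}(m=M_b)\,\QQ(\bw|\bS_b,\bU_b)\,\QQ(\bu).
\end{align*}

\textbf{Decoder.} It sets $\hat\bU_1=\bU_1$ and, for $b=1,\ldots,n-1$, reruns the race with its own beliefs:
\begin{align*}
\hat A_b=(\hat M_b,\hat\bW_b,\hat\bU_{b+1})=Z^{(b)}[q_b],\qquad
q_b(m,\bw,\bu)=\frac1{|\mc{K}|}\,\QQ(\bw|\hat\bU_b,\bY_b)\,\QQ(\bu|\bY_{b+1}).
\end{align*}
It then draws each $V_i$ independently from $\QQ_{V|YUW}(\cdot|Y_i,\hat U_i,\hat W_i)$.

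\textbf{Last positions.} After block $n-1$, $\hat W_i$ is a fixed symbol. After block $n$, $U_i=\hat U_i$ is a fixed symbol. At most $3n=o(N)$ positions follow block $n-1$.

\subsection{Expected error probability}\label{app:error}

The clocks $Z^{(b)}$ are independent of the message and of all that the encoder and the channel have produced before race $b$. Given this past, Lemma~\ref{lem:race} shows that $(\bW_b,\bU_{b+1})$ has distribution $\QQ(\bw|\bS_b,\bU_b)\QQ(\bu)$. By~\eqref{eq:adm} and induction on $b$, the tuples $(S_i,U_i,W_i,X_i,Y_i)$ in the first $n-1$ blocks are i.i.d. according to $\QQ$. The pairs $(U_i,Y_i)$ in block $n$ are independent of them and i.i.d. according to $\QQ_{UY}$.

Let $\mc{E}$ be the event that $\hat A_b\ne A_b$ for some $b$. Let $q_b'$ be $q_b$ with the true block $\bU_b$ in place of $\hat\bU_b$. At the first wrong race we have $q_b=q'_b$, so
\begin{align}
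\prob(\mc{E})\le\sum_{b=1}^{n-1}\prob\big(Z^{(b)}[q_b']\ne Z^{(b)}[p_b]\big). \label{eq:union}
\end{align}

Suppose first that both sides of~\eqref{eq:rate} are zero. Then $|\mc{K}|=1$. For $(s,u,y)$ of positive probability, $\QQ_{U|Y=y}=\QQ_U$ and $\QQ(\cdot|s,u)=\QQ(\cdot|s,u,y)=\QQ(\cdot|u,y)$ on $\mc{W}$. So $q_b'=p_b$ almost surely, and $\prob(\mc{E})=0$.

Suppose now that~\eqref{eq:rate} holds. Condition on $(M_b,\bS_b,\bU_b,\bY_b)$, which is independent of $Z^{(b)}$, then on $A_b=a$, and then on $\bY_{b+1}$, which depends on $Z^{(b)}$ only through $A_b$. This fixes $p_b$ and $q_b'$, and leaves the clocks conditioned only on $Z^{(b)}[p_b]=a$. By Lemma~\ref{lem:race}, the $b$-th term of~\eqref{eq:union} is at most $\E\min\{1,p_b(A_b)/q_b'(A_b)\}$, where
\begin{align*}
\log\frac{p_b(A_b)}{q_b'(A_b)}\le nr+\log\frac{\QQ(\bW_b|\bS_b,\bU_b)}{\QQ(\bW_b|\bU_b,\bY_b)}-\log\frac{\QQ(\bU_{b+1}|\bY_{b+1})}{\QQ(\bU_{b+1})}.
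\end{align*}
The right-hand side is a sum of $n$ bounded i.i.d. terms. Since $H(W|S,U)=H(W|S,U,Y)$, their mean is
\begin{align*}
r+I(S;W|U,Y)-I(U;Y)=:-\gamma<0 .
\end{align*}
By Hoeffding's inequality~\cite{Hoeffding}, the sum exceeds $-n\gamma/2$ with probability at most $e^{-\kappa n}$, where $\kappa>0$ does not depend on $n$ or $b$. Hence $\prob(\mc{E})\le n(2^{-n\gamma/2}+e^{-\kappa n})\to0$.

Let $\hat\pi^N$ be the empirical distribution of $(S_i,\hat U_i,\hat W_i,X_i,Y_i,V_i)_{i\le N}$. If the receiver used the true $(U_i,W_i)$, these tuples would be i.i.d. according to $\QQ$ in the first $n-1$ blocks. Outside $\mc{E}$ it does use them. In both cases above, the law of large numbers therefore gives
\begin{align}
\eta_N:=\prob(\mc{E})+\E\|\hat\pi^N-\QQ\|_1\to0 . \label{eq:eta}
\end{align}

Fix a value of the shared randomness for which the conditional value of the sum in~\eqref{eq:eta} is at most $\eta_N$. Now $U_i$ is a function of $(M,S^{i-1})$, and $(\hat M,\hat U^N,\hat W^N)$ is a function of $Y^N$. We thus have a code $c_N$ in the sense of Definition~\ref{def:code}, with the required rate, error probability and empirical distribution.

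\subsection{State leakage rate}\label{app:leak}

We apply Lemma~\ref{lem:bounds} to $c_N$. The pair $(\hat U_T,\hat W_T)$ is a function of $(T,Y^N)$, hence of $(U^\star,W^\star,Y_T)$. The symbol $U_T$ is a function of $U^\star$, and $Y_T$ depends on $(U^\star,S_T)$ only through $(U_T,S_T)$. Therefore~\eqref{eq:bounds} implies
\begin{align*}
I(S_T;\hat U_T,\hat W_T,Y_T)-\phi(c_N)\;\le\;\mc{L}(c_N)\;\le\; I(U_T,S_T;Y_T)-\rho(c_N)+\phi(c_N).
\end{align*}
The distribution of $(S_T,\hat U_T,\hat W_T,Y_T)$ is within $\eta_N$ of $\QQ_{SUWY}$, and $\prob(U_T\ne\hat U_T)\le\eta_N$. As the alphabets are fixed, the two mutual informations tend to $I(S;U,W,Y)$ and $I(U,S;Y)$. This proves~\eqref{eq:squeeze}, and with it Theorem~\ref{theo:coding} and achievability.

\section{Converse proof of Theorem~\ref{theo:main}}\label{app:conv}

\subsection{Information constraints}

Let $(\sR,\sE,\QQ_{SXYV})$ be achievable, and take codes $c_k$ as in Definition~\ref{def:ach}, with $\varepsilon_k\to0$ and lengths $N_k\to\infty$. Since $\mc{L}(c_k)\le H(S)$, we have $\sE\le H(S)$. Lemma~\ref{lem:bounds}, followed by Lemma~\ref{lem:card} of Appendix~\ref{app:card}, gives admissible distributions $\QQ^{(k)}$ with $\mc{U}=\mc{W}=\{1,\ldots,d+1\}$, under which
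\begin{align*}
I(S;U,W,Y)\le\sE+\varepsilon_k+\phi(c_k),\qquad \sR+\sE\le I(U,S;Y)+2\varepsilon_k+\phi(c_k).
\end{align*}
Their marginals $\E[\pi^{N_k}_{SXYV}]$ tend to $\QQ_{SXYV}$, and $\phi(c_k)\to0$. The admissible distributions on fixed alphabets form a compact set, being a continuous image of a product of simplices. Any limit point of $(\QQ^{(k)})$ is thus admissible, has marginal $\QQ_{SXYV}$, and satisfies~\eqref{eq:c1} and~\eqref{eq:c2}.

\subsection{Proof of Lemma~\ref{lem:bounds}}\label{app:bounds}

The state $S_T$ has distribution $\PP_S$ and is independent of $U^\star$. By~\eqref{eq:law}, given $(M,S^N)$ the pairs $(X_i,Y_i)$ are independent, with distributions $f_{X_i|MS^i}\mc{T}_{Y_i|X_iS_i}$. So given $(S_T,U^\star,W^\star)$, the input $X_T$ is drawn from $(S_T,U^\star)$ alone and $Y_T$ is its channel output. Finally, $V_T$ is drawn from $(T,Y^N)$, which is a function of $(Y_T,U^\star,W^\star)$. This is the factorization~\eqref{eq:adm}.

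The two bounds in~\eqref{eq:bounds} are
\begin{align}
N\,I(S_T;U^\star,W^\star,Y_T)&=\sum_{i=1}^N I(S_i;M,Y^N|S^{i-1}) \label{eq:b1}\\
&=I(S^N;M,Y^N)\le N\mc{L}(c)+H(M|Y^N), \nonumber\\
N\,I(U^\star,S_T;Y_T)&\ge\sum_{i=1}^N\big[H(Y_i)-H(Y_i|M,S^i)\big] \nonumber\\
&\ge I(M,S^N;Y^N) \label{eq:b2}\\
&\ge I(S^N;Y^N)+I(M;Y^N)=N\big(\mc{L}(c)+\rho(c)-\phi(c)\big), \label{eq:b3}
\end{align}
where~\eqref{eq:b1} holds because the states are i.i.d.; \eqref{eq:b2} because $H(Y^N)\le\sum_iH(Y_i)$ and $H(Y^N|M,S^N)=\sum_iH(Y_i|M,S^i)$; and~\eqref{eq:b3} because $M$ and $S^N$ are independent.

Lastly, let $P_e=\prob(\hat M\ne M)$. Fano's inequality gives $\phi(c)\le1/N+P_e\,\rho(c)$, and $I(M;Y^N)\le N\log|\mc{Y}|$ gives $\rho(c)\le\phi(c)+\log|\mc{Y}|$. Hence $(1-P_e)\phi(c)\le1/N+P_e\log|\mc{Y}|$, which proves the last claim.

\section{Cardinality bound for Theorem~\ref{theo:main}}\label{app:card}

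\begin{lemma}\label{lem:card}
Every admissible distribution can be replaced by an admissible one with the same marginal $\QQ_{SXYV}$ and with $|\mc{U}|\le d+1$, $|\mc{W}|\le d$, without increasing $I(S;U,W,Y)$ or decreasing $I(U,S;Y)$.
\end{lemma}

\begin{IEEEproof}
Consider the nonnegative vectors that satisfy $k$ given linear equations. If this set is nonempty and bounded, a linear function on it is optimized at a vertex, and a vertex has at most $k$ nonzero coordinates. We use this fact twice. Each time, $d$ of the equations preserve a distribution of $(S,X,Y,V)$, which forces the weights to sum to one. In particular, $H(S)$ and $H(Y)$ do not change.

First vary $\QQ_U$ and keep the other factors of~\eqref{eq:adm}. Preserve $\QQ_{SXYV}$ and $H(S|U,W,Y)$, which takes $d+1$ linear equations, and minimize $H(Y|U,S)$. This leaves at most $d+1$ values of $U$.

Next, for each remaining $u$, vary the weights $\QQ(w|u)$ on their support and keep the distributions
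\begin{align*}
\QQ(s,x,y,v|u,w)=\QQ(s|u,w)\,\QQ(x|s,u)\,\mc{T}(y|x,s)\,\QQ(v|y,u,w).
\end{align*}
Preserve $\QQ_{SXYV|U=u}$, which takes $d$ linear equations, and maximize $H(S|W,Y,U=u)$. The joint distribution of $(S,U,X,Y,V)$ and the last three factors above are unchanged. So the result is admissible and has the same $I(U,S;Y)$. At most $d$ values of $W$ remain for each $u$. We relabel them in $\{1,\ldots,d\}$, separately for each $u$. This preserves~\eqref{eq:adm} and both mutual informations, since $W$ always appears there together with $U$.
\end{IEEEproof}

\end{document}
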